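\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lemm}[Theo]{Lemma}
\newtheorem{Coro}[Theo]{Corollary}
\theoremstyle{definition}
\newtheorem{Defi}[Theo]{Definition}
\newtheorem{Rema}[Theo]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Af}{\mathbb A_f}
\newcommand{\Zp}{\mathbb Z_{(p)}}
\newcommand{\one}{\mathbf 1}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\DMab}{\mathbf{DM}^{\mathrm{ab}}}
\newcommand{\HH}{\mathrm H}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
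\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\tw}[1]{\langle #1\rangle}

\begin{document}

\title{Integrality of Eisenstein classes on Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the motivic cohomology classes obtained by pushing forward Eisenstein symbols to products of two modular curves, Hilbert modular varieties, Siegel threefolds and Picard modular varieties, with arbitrary level and coefficients. Given a generic Hecke eigensystem, we construct a Hecke operator with nonzero eigenvalue which moves all these classes into Scholl's integral subspace of the motivic cohomology of a smooth compactification. Primes of bad reduction are included. For Rankin--Selberg products this answers a question of Brunault and Chida. The proof rests on a Manin--Drinfeld theorem for the boundary motive of an integral model.
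\end{abstract}

The purpose of this paper is to prove that Eisenstein classes on several families of Shimura varieties satisfy the integrality condition in Beilinson's conjecture. For a smooth projective variety $X$ over a number field, that conjecture \cite{Be1} expresses non-critical $L$-values by the regulator on a subspace
$$\HH^i(X,\Q(n))_\Z\subset \HH^i(X,\Q(n))$$
of motivic cohomology. The subspace consists of the classes which extend to a regular proper model, if there is one. Scholl \cite{Sc} defined it in general. The condition matters already for $X=\Spec\Q$, where it separates $\Z^\times\otimes\Q=0$ from the infinite-dimensional space $\Q^\times\otimes\Q$.

Much of the evidence for the conjecture in dimension greater than one comes from a single construction. One takes Beilinson's Eisenstein symbols \cite{Be2} on a modular curve, or on a product of two, and pushes them forward to a larger Shimura variety. This was done for products of modular curves in \cite{Be1,BC,KLZ}, for Hilbert modular surfaces in \cite{Kin,LLZ}, for Siegel threefolds in \cite{Le,LSZ}, and for Picard modular surfaces in \cite{PS,Sh}. The classes live on an open variety in characteristic zero. They have to be extended across the boundary and across the special fibers, the bad ones included.

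Scholl proved integrality for the Beilinson--Flach classes of two newforms of weight two which are not twists of each other \cite[Theorem 2.3.4]{Sc}. In higher weight, Brunault and Chida extended the classes across the boundary and raised the question of their integrality \cite[Introduction and Remark 1.5]{BC}. Vanishing on the boundary in characteristic zero is studied for Siegel threefolds by Lemma, in the Hodge realization (see \cite[Theorem 1.1]{Le}), and for Picard surfaces by Shi \cite{Sh}. I know of no earlier proof of integrality at the bad primes in these cases other than Scholl's.

Our main results (Theorems \ref{criterion} and \ref{main}) treat all four families at once. Let $\theta$ be a system of Hecke eigenvalues which is generic at two primes (Definition \ref{generic}). This holds whenever the associated Galois representations are pure with distinct Hodge--Tate weights. We find a Hecke operator $T$ with $\theta(T)\neq0$ such that, for every Eisenstein class $x$, the class $Tx$ extends to an integral class on any smooth compactification. On the $\theta$-component, $T$ multiplies regulators by a nonzero element of the coefficient field. Hence formulas for these regulators that hold up to such a factor are formulas about integral classes. Corollary \ref{rankin} spells this out for Rankin--Selberg products.

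There are two restrictions. An Eisenstein symbol of weight zero is a modular unit, and we require it to be a unit on the integral modular curve. Secondly, the proof needs the integral model to be regular near its boundary, though it may be singular in the interior. For this reason the classes on $\GSp_6$ and $\GSp_4\times\GL_2$ are not covered.

The paper is organized as follows. Section \ref{weights} defines integrality with respect to an arbitrary model, possibly singular and not proper. A description of the integral subspace by weights and localization over number rings was given by Scholbach \cite[Section 6.2]{Sb}, assuming a motivic $t$-structure, and unconditionally by Bondarko \cite{Bo2}. We use a relative form of the latter. Section \ref{abelian} contains a nilpotence statement for motives of abelian type, along the lines of Wildeshaus \cite{Wi1,Wi2}. Section \ref{shimura} recalls what we need about compactifications. Section \ref{hecke} is the heart of the paper. It constructs Hecke operators that annihilate the \emph{motivic} cohomology of the boundary of an \emph{integral} model. The model for this argument is the Manin--Drinfeld theorem, together with the description of boundary cohomology by parabolic induction \cite{Pi}. No finiteness is known for the groups at hand. Instead we show that one central element of a Levi subgroup satisfies a polynomial equation on the boundary motive itself. Section \ref{integrality} proves the main theorems. No originality is claimed for Sections \ref{weights} to \ref{shimura} beyond their formulation.

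\section{Motives and weights}\label{weights}

\subsection{Recollections}

Fix a prime $p$. Unless stated otherwise, schemes are separated and of finite type over $\Zp$. The generic fiber of $\cS$ is an open subscheme, denoted by the roman letter $S$.

We write $\DM(\cS)$ for the category of constructible Beilinson motives \cite{CD}. Coefficients are rational throughout. We use the six functors, localization, proper base change, continuity and absolute purity from \cite{CD}, and the compatibility of the Betti realization with the six functors \cite{Ay}. Put $M\tw n=M(n)[2n]$. For $f:\cS\to\Spec\Zp$ put
$$\HH^m(\cS,M)=\Hom(\one,M[m]),\qquad \HH^m_c(\cS,M)=\Hom(\one,f_!M[m]).$$
On a generic fiber, compact supports are taken relative to $\Spec\Q$. For $\pi:\cX\to\cS$ put $h(\cX/\cS)=\pi_*\one$. Then
$$\HH^i(\cX,\Q(n))=\HH^{i-2n}(\cS,h(\cX/\cS)\tw n),$$
and this is $K_{2n-i}(\cX)^{(n)}_\Q$ if $\cX$ is regular.

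The homological motive of an abelian scheme $\cA$ of relative dimension $g$ is $\bigoplus_j\Sym^jM_1(\cA)$, where $M_1$ is an additive functor and $\Sym^jM_1(\cA)=0$ for $j>2g$ \cite{AHP}. So isogenies induce isomorphisms of motives, and translations by torsion sections act trivially.

\begin{Theo}[H\'ebert \cite{He}, Bondarko \cite{Bo2}]
There are full subcategories $\DM_{\le0}(\cS)$ and $\DM_{\ge0}(\cS)$, closed under extensions, summands and $\tw n$, with the following properties.
\begin{itemize}
\item $\Hom(C,M[1])=0$ for $C\in\DM_{\le0}$ and $M\in\DM_{\ge0}$.
\item $f^*$ and $f_!$ preserve $\DM_{\le0}$, while $f_*$ and $f^!$ preserve $\DM_{\ge0}$.
\item $\one\in\DM_{\le0}(\cS)$ always, and $\one\in\DM_{\ge0}(\cS)$ if $\cS$ is regular.
\end{itemize}
\end{Theo}

\subsection{Integral classes}

\begin{Defi}\label{defint}
Let $M\in\DM(S)$. A class $x\in\HH^m(S,M)$ is \emph{$\cS$-integral} if $x=\alpha(y|_S)$ for some $C\in\DM_{\le0}(\cS)$, some $y\in\HH^m(\cS,C)$ and some morphism $\alpha:C|_S\to M$. For classes in $\HH^m_c(S,M)$ the definition is the same, with $y\in\HH^m_c(\cS,C)$.
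\end{Defi}

Integral classes form a subspace, and every morphism $M\to M'$ over $S$ preserves them. So do pullback and trace along a finite \'etale map of models. An $\cS$-integral class in $\HH_c^m(S,M)$ is $\Zp$-integral as an element of $\HH^m(\Q,f_!M)$, because $f_!C$ has weights $\le0$.

\begin{Lemm}\label{extend}
If $C\in\DM_{\le0}(\cS)$ and $M\in\DM_{\ge0}(\cS)$, every morphism $C|_S\to M|_S$ extends to $\cS$.
\end{Lemm}

\begin{proof}
Let $i$ be the inclusion of the special fiber. By localization the obstruction lies in $\Hom(C,i_*i^!M[1])$, which is zero.
\end{proof}

Scholl's subspace is functorial for Chow motives, and it is the image of the motivic cohomology of a regular proper flat model whenever one exists \cite[Theorem 1.1.6]{Sc}. We regard varieties over number fields as $\Q$-schemes.

\begin{Lemm}\label{scholl}
Let $X$ be smooth and projective over $\Q$. If a class $x\in\HH^{i-2n}(\Q,h(X/\Q)\tw n)$ is $\Zp$-integral for every $p$, then $x\in\HH^i(X,\Q(n))_\Z$.
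\end{Lemm}

\begin{proof}
We may assume $X$ connected. By \cite{dJ} there is an alteration $g:Y\to X$ such that $Y$ has a regular projective flat model $\cY$ over $\Z$. The motive $h(\cY_{\Zp}/\Zp)\tw n$ has weights $\ge0$. By Lemma \ref{extend}, $g^*x$ extends to $\cY_{\Zp}$ for every $p$. So all its residues along closed fibers vanish, and it extends to $\cY$. Finally $g_*g^*x=\deg(g)\,x$.
\end{proof}

\section{Interlude: Motives of abelian type}\label{abelian}

Let $\cB$ be regular and flat over $\Zp$.

\begin{Defi}
$\DMab(\cB)$ is the thick subcategory of $\DM(\cB)$ generated by the objects $h(\mathcal C/\cB)(n)$, where $\mathcal C$ is a torsor under an abelian scheme over a finite \'etale $\cB$-scheme.
\end{Defi}

All its objects are dualizable. For each generic point of $\cB$ fix a complex point above it. By the \emph{realization} of a motive we mean the cohomology of its Betti realization at these points.

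\begin{Prop}\label{nilpotent}
Let $u$ be an endomorphism of $D\in\DMab(\cB)$ whose realization is zero. Then $u^c=0$ for some $c$ depending only on $u|_B$ and $\dim\cB$. A morphism in $\DMab(\cB)$ whose realization is an isomorphism is an isomorphism.
\end{Prop}

\begin{proof}
The second claim follows from the first, applied to the identity of the cone.

Let $\eta$ be a generic point. The weight complex of $D_\eta$ \cite{Bo1} is a bounded complex of Chow motives of abelian type. In characteristic zero, homological and numerical equivalence agree for such motives \cite{Li}. Modulo homological equivalence they therefore form a semisimple category \cite{Ja}. The weight spectral sequence for Betti cohomology degenerates at $E_2$, by Hodge theory. So $u_\eta$ acts by zero on the cohomology of the weight complex, taken in this semisimple category, and is null-homotopic there. Lifting the homotopy, we represent $u_\eta$ on the weight complex by a chain map with homologically trivial components. These are nilpotent \cite{Ki}. An endomorphism which is zero on the weight complex is nilpotent \cite[Theorem 3.3.1]{Bo1}. Hence a power $v=u^a$ vanishes at all generic points, with $a$ depending only on $u|_B$.

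Next we show that $v$ vanishes at every point of $\cB$. A regular system of parameters joins a given point to a generic point by a chain of discrete valuation rings. So we may work over such a ring, with closed point $i$ and generic point $j$, and assume $j^*v=0$. Since $D$ is dualizable,
$$i^*j_*j^*D=i^*D\otimes i^*j_*\one .$$
By absolute purity, a uniformizer splits $i^*j_*\one$ as $\one\oplus\one(-1)[-1]$. So the natural map $i^*D\to i^*j_*j^*D$ is a split monomorphism, and $i^*v=0$.

Finally, on any scheme of dimension $d$, an endomorphism $v$ that vanishes at all points satisfies $v^{d+1}=0$. Indeed, by continuity it vanishes on a dense open subscheme. It therefore factors through $D\to i_*i^*D$, where $i$ is now the complement. By induction $i^*v^d=0$, so $v\circ v^d=0$.
\end{proof}

\section{Shimura varieties}\label{shimura}

\subsection{Integral models}

From now on $G$ is one of the following groups, with its standard PEL datum and a lattice stable under the maximal order. In cases (a) and (c) the lattice is the standard one.
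\begin{itemize}
\item[(a)] $\GL_2\times_{\mathbb G_m}\GL_2$.
\item[(b)] The subgroup of $\operatorname{Res}_{F/\Q}\GL_2$ with determinant in $\mathbb G_m$, for $F$ totally real.
\item[(c)] $\GSp_4$.
\item[(d)] A unitary similitude group of signature $(r,1)$, $r\ge2$, for an imaginary quadratic field.
\end{itemize}
Case (a) is case (b) with $F=\Q\times\Q$. Let $K\subset G(\Af)$ be the principal congruence subgroup of level $N$, where $N$ is divisible by two coprime integers $\ge3$. Such subgroups are cofinal. Let $S=S_K$ be the Shimura variety and $A\to S$ the universal abelian scheme. Complex points are taken over the given embedding of the reflex field.

Fix representatives $P=MU$ of the conjugacy classes of stabilizers of proper rational boundary components. Here $M$ is a Levi subgroup and $U$ the unipotent radical. These are the three proper standard parabolics in case (a), the two maximal ones in case (c), and the only one in cases (b) and (d).

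A prime $\ell\nmid N$ is \emph{good} if the integral PEL datum is unramified at $\ell$, the group $G_{\Q_\ell}$ is split, $K_\ell$ is hyperspecial, and each $P$ and $M$ extends to a parabolic and a Levi subgroup over $\Z_\ell$. Almost all primes at which $G$ splits are good. For such $\ell$ we have $G(\Q_\ell)=P(\Q_\ell)K_\ell$ and $K_\ell\cap P=(K_\ell\cap M)(K_\ell\cap U)$.

Let $p$ be any prime and $\ell\ne p$ a good prime. The letter $K'$ denotes a group $K^\ell K'_\ell$, with $K'_\ell\subset G(\Q_\ell)$ compact open. We use the models over $\Zp$ defined by normalization.

\begin{Theo}[Lan, Lan--Stroh]\label{models}\leavevmode
\begin{enumerate}
\item There are normal flat models $j:\cS_{K'}\hookrightarrow\cS^*_{K'}$ of the Shimura variety and of its Baily--Borel compactification. The second is projective. They form towers with an action of $G(\Q_\ell)$. The transition maps are finite, and \'etale on the $\cS_{K'}$. The abelian scheme $A$ extends to $\cA\to\cS_{K'}$, and the action lifts to $\cA$ by quasi-isogenies.
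\item The Baily--Borel stratification extends to a stratification of $\cS^*_{K'}$ by normal flat schemes, compatibly with the action. The boundary strata $\cB$ are regular, of dimension at most two.
\item For each $k\ge0$ there is a proper $\cS^*_{K'}$-scheme $\overline\cX$ whose part over $\cS_{K'}$ is an abelian scheme isogenous to $\cA^k$. It is regular along its boundary, and this boundary is a strict normal crossings divisor. Every stratum of the divisor lies over a boundary stratum $\cB$. It is a torsor under a split torus, over a torsor under an abelian scheme, over a finite \'etale $\cB$-scheme.
\end{enumerate}
\end{Theo}

For (1) and the stratification see \cite[Sections 6, 12, 13]{La}; compare \cite{MP}. The regularity in (2) is where our list of groups enters. A boundary stratum is either normal of dimension one, or it is finite \'etale over the modular curve $\cY(N)$ of Katz and Mazur, which is regular \cite[Theorem 5.1.1]{KM}. In (3) one takes a toroidal compactification for a smooth cone decomposition. Its strata and local charts are described in \cite[Sections 9, 10]{La} for $k=0$ and in \cite[Section 4]{LS1} for all $k$. The abelian parts of the charts are torsors under abelian schemes because the level at $p$ is principal; see \cite[Section 4.3]{LS2}. The charts are thus smooth over the regular schemes $\cB$.

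\subsection{The boundary motive}\label{boundary}

Fix $k\ge0$ and put $V=h(\cA^k/\cS_{K'})$. This is a $G(\Q_\ell)$-equivariant motive on the tower. Let $i:\partial\cS_{K'}\to\cS_{K'}^*$ be the complement of $j$, and put
$$D_{K'}=i^*j_*V.$$
We drop the index when $K'=K$. Let $\cS^\reg\subset\cS$ be the regular locus.

\begin{Lemm}\label{tame}
The set $\cS\setminus\cS^\reg$ is closed in $\cS^*$. The restriction of $D_{K'}$ to a boundary stratum $\cB$ lies in $\DMab(\cB)$.
\end{Lemm}

\begin{proof}
The singular locus of $\overline\cX$ is closed and misses the boundary. Its image in $\cS^*$ is $\cS\setminus\cS^\reg$, which is therefore closed.

Let $\bar\jmath$ be the inclusion of the interior of $\overline\cX$. By absolute purity, the restriction of $\bar\jmath_*\one$ to a stratum $\cZ$ of the divisor is an iterated extension of shifted Tate objects. By proper base change and localization, $D_{K'}|_\cB$ is then an iterated extension of shifts and twists of objects $q_!\one$, with $q:\cZ\to\cB$. The compactly supported motive of a split torus torsor is an iterated extension of shifted Tate objects on its base. So $q_!\one\in\DMab(\cB)$.
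\end{proof}

Let $\cB_{P,K'}$ be the union of the boundary strata of type $P$. It is locally closed, and
$$B_{P,K'}(\CC)=P(\Q)U(\Af)\backslash X_P\times G(\Af)/K'.$$
Here $X_P$ is the union of the boundary components attached to $P$, on which $U$ acts trivially. The Betti realization of $V$ is the local system of a graded algebraic representation $\mathbf V$ of $G$. The realization of $D_{K'}$ at $[x,h]$ is
\begin{equation}\label{stalk}
\HH^*(\Gamma,\mathbf V),\qquad \Gamma=\{\delta\in P(\Q)\cap hK'h^{-1}:\delta x=x\},
\end{equation}
since small punctured neighborhoods are quotients of contractible sets by $\Gamma$; compare \cite{Pi}.

The groups $\HH^m(\cS_{K'}^\reg,V\tw n)$, $\HH^m(\partial\cS_{K'},D_{K'}\tw n)$ and $\HH_c^m(\cB_{P,K'},D_{K'}\tw n)$ form direct systems. Their colimits are smooth representations of $G(\Q_\ell)$. The $K_\ell$-invariants are the groups at level $K$. Indeed, for a Galois transition map $q$ the motive $V$ is the invariant part of $q_*V$, and $q_*$ commutes with $j_*$ and with restriction to strata. So the Hecke algebra
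$$\cH_\ell=\Q[K_\ell\backslash G(\Q_\ell)/K_\ell]$$
acts on these groups, compatibly with restriction maps and localization sequences. The same holds on the generic fiber, and for $\HH_c^m(S,V\tw n)$.

\section{Hecke operators on the boundary}\label{hecke}

\subsection{Generic eigensystems}

Let $\ell$ be good. By the Satake isomorphism, a character $\theta:\cH_\ell\to\CC$ corresponds to a Weyl orbit of unramified characters $\chi$ of a split maximal torus. Call $z\in\CC^\times$ \emph{generic} if no power $z^a$ with $a\ge1$ is a positive real number.

\begin{Defi}\label{generic}
The character $\theta$ is \emph{generic} if $\chi(\alpha^\vee(\ell))$ is generic for every coroot $\alpha^\vee$.
\end{Defi}

Each $\chi(\alpha^\vee(\ell))$ is a quotient of two eigenvalues of the Satake parameter in a standard representation. This representation has dimension $2$ in cases (a) and (b), $4$ in case (c), and $r+1$ in case (d). So the next lemma shows that an eigensystem is generic at infinitely many good primes as soon as the corresponding Galois representations are pure with distinct Hodge--Tate weights. A pair of cuspidal newforms of weights $\ge2$ is an example.

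\begin{Lemm}\label{chebotarev}
Consider finitely many $\lambda$-adic representations of Galois groups of number fields. Assume that each is unramified almost everywhere, pure, has Frobenius polynomials with coefficients in a number field, and is Hodge--Tate with distinct weights. Then there are infinitely many primes $\ell$, split in any given number field, with the following property. In each representation, at each prime above $\ell$, the Frobenius eigenvalues $z_1,z_2,\dots$ have generic quotients $z_a/z_b$ for all $a\neq b$.
\end{Lemm}

\begin{proof}
By purity, a quotient that is not generic is a root of unity. Its degree is bounded, so its order divides a fixed integer $e$. Restrict the representations to a large Galois number field and add their conjugates. We may assume that the Zariski closure of the joint image is connected. By Sen's theorem \cite{Sen}, its Lie algebra contains, for each representation, an element with distinct eigenvalues in that representation. So the elements whose $e$-th power has distinct eigenvalues in each representation form a nonempty open set. Apply Chebotarev's theorem, using primes of degree one.
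\end{proof}

\begin{Lemm}\label{gamma}
Let $\theta$ be generic. For each $P=MU$ there is a central element $\gamma\in M(\Q)$, with $\ell$-component $g\in M(\Q_\ell)$, such that:
\begin{enumerate}
\item $\gamma$ acts trivially on $X_P$, and with positive real eigenvalues on every algebraic representation of $M$;
\item $\bigcup_{a\in\Z}g^aU_0g^{-a}=U(\Q_\ell)$ for every open subgroup $U_0\subset U(\Q_\ell)$;
\item $\chi(g)$ is generic for every $\chi$ in the orbit attached to $\theta$;
\item $\gamma h\in U(\Af^\ell)hK^\ell$ for every $h\in G(\Af^\ell)$.
\end{enumerate}
\end{Lemm}

\begin{proof}
In cases (c) and (d), and for the maximal parabolics in case (a), $P$ is defined by a rational cocharacter $\mu$ which is central in $M$ and is a coroot over $\Q_\ell$. In case (c) these are $\operatorname{diag}(t,1,t^{-1},1)$ and $\operatorname{diag}(t,t,t^{-1},t^{-1})$. In case (d) it is $\operatorname{diag}(t,1,\dots,1,t^{-1})$. Then $\gamma=\mu(\ell)$ satisfies (1)--(3).

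For the Borel subgroup in cases (a) and (b), take $\gamma=\operatorname{diag}(c,c^{-1})$. Here $c\in F^\times$ is totally positive, is a unit away from $\ell$, and has positive valuations $a_v$ at the places $v\mid\ell$. A multiple of any vector $(a_v)$ of positive integers occurs in this way. Then (1) and (2) hold. The argument of $\chi(g)$ is $\sum_v\pm a_v\vartheta_v$, where each $\vartheta_v$ is nonzero in $\R/\Q\pi$. So (3) holds for $(a_v)$ outside finitely many proper subspaces.

The images of the groups $P(\Af^\ell)\cap hK^\ell h^{-1}$ in $M(\Af^\ell)$ are open, and there are finitely many of them up to conjugacy. The element $\gamma$ is central and lies in a compact subgroup of $M(\Af^\ell)$. So a power of $\gamma$ lies in all these images. This power satisfies (1)--(4).
\end{proof}

\subsection{A polynomial equation}

Fix $P$, $\gamma$ and $g$ as in Lemma \ref{gamma}. Let $\cB^\circ_{K'}\subset\cB_{P,K'}$ be the union of the strata whose complex points $[x,h]$ satisfy $h_\ell\in P(\Q_\ell)K'_\ell$. It is open and closed in $\cB_{P,K'}$, and $\cB^\circ_K=\cB_{P,K}$. The group $P(\Q_\ell)$ acts on this subtower, so
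$$\mathbb W=\varinjlim_{K'}\HH^m_c(\cB^\circ_{K'},D_{K'}\tw n)$$
is a smooth representation of $P(\Q_\ell)$.

\begin{Prop}\label{polynomial}
There is a nonzero polynomial $Q\in\Q[t]$, all of whose roots are positive real numbers, such that $Q(g)$ annihilates the image of $\HH_c^m(\cB_{P,K},D\tw n)$ in $\mathbb W$. It can be chosen independently of $m$, $n$ and $p\neq\ell$. The same holds on the generic fiber.
\end{Prop}

\begin{proof}
Take $K'=K\cap gKg^{-1}$. There are two maps $q_1,q_2:\cS^*_{K'}\to\cS^*$, given on complex points by $[x,h]\mapsto[x,h]$ and $[x,h]\mapsto[x,hg]$.

We first show that they restrict to the same isomorphism $\cB^\circ_{K'}\to\cB_{P,K}$. We have
$$B^\circ_{K'}(\CC)=P(\Q)U(\Af)\backslash X_P\times G(\Af^\ell)/K^\ell\times P(\Q_\ell)/(K'_\ell\cap P).$$
This set depends only on the image of $K'_\ell\cap P$ in $M(\Q_\ell)$. Since $g$ is central in $M$, that image is $K_\ell\cap M$, as it is for $K$. So $q_1$ is bijective on complex points. It is a finite map of normal flat schemes, hence an isomorphism. For $h_\ell\in P(\Q_\ell)$, properties (1) and (4) of $\gamma$ give, at level $K$,
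$$[x,h^\ell,h_\ell g]=[x,h^\ell,gh_\ell]=[x,\gamma^{-1}h^\ell,h_\ell]=[x,h^\ell,h_\ell].$$
So $q_1=q_2$ on the generic fiber of $\cB^\circ_{K'}$, and by flatness on all of it.

Identify both schemes with $\cB=\cB_{P,K}$. Pullback along $q_1$ and $q_2$, with the equivariance of $V$, gives two morphisms
$$\alpha,\beta:D|_\cB\longrightarrow D_{K'}|_\cB .$$
They lie in $\DMab(\cB)$ by Lemma \ref{tame}. We compute their realizations at a point $[x,h]$ with $h_\ell\in P(\Q_\ell)$.

Let $\Gamma'\subset\Gamma$ be the groups \eqref{stalk} for $K'$ and $K$. By strong approximation for $U$, the image of $\Gamma$ in $M(\Q)$ consists of the elements that fix $x$ and lie in the image of $P(\Af)\cap hKh^{-1}$. So $\Gamma$ and $\Gamma'$ have the same image $\overline\Gamma$. Their intersections with $U(\Q)$ are arithmetic. By the theorem of van Est, both Hochschild--Serre spectral sequences therefore start with
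$$E_2^{a,b}=\HH^a(\overline\Gamma,\HH^b(\operatorname{Lie}U,\mathbf V)).$$
The realization of $\alpha$ is restriction from $\Gamma$ to $\Gamma'$, which is the identity on $E_2$. By Proposition \ref{nilpotent}, $\alpha$ is an isomorphism. Put
$$\varphi=\alpha^{-1}\beta\in\operatorname{End}(D|_\cB).$$

The computation above and strong approximation give $\delta\in U(\Q)\gamma$ with $hg\in\delta hK$. Near our point, $q_2$ is thus the map $[z,h]\mapsto[\delta^{-1}z,h]$. So the realization of $\beta$ is induced by the homomorphism $\Gamma'\to\Gamma$, $\sigma\mapsto\delta^{-1}\sigma\delta$, together with the action of $\delta$ on $\mathbf V$. This homomorphism is the identity on $\overline\Gamma$. Hence $\varphi$ acts on $E_2$ through the action of $\gamma$ on the algebraic $M$-module $\HH^*(\operatorname{Lie}U,\mathbf V)$.

Let $Q_0$ be the minimal polynomial of that action. Its roots are positive reals. A power of $Q_0(\varphi)$ has zero realization. By Proposition \ref{nilpotent} there is a power $Q$ of $Q_0$ with $Q(\varphi)=0$. The exponent does not depend on $p$, because $\varphi|_B$ does not and $\dim\cB\le2$.

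For $y\in\HH_c^m(\cB,D\tw n)$ write $[y]$ for its image in $\mathbb W$. Then $g[y]=[\beta y]=[\alpha\varphi y]=[\varphi y]$. Therefore $Q(g)[y]=[Q(\varphi)y]=0$. This last step applies to the generic fiber as well.
\end{proof}

\subsection{Annihilating the boundary}

\begin{Theo}\label{annihilate}
Let $\ell$ be good and $\theta:\cH_\ell\to\CC$ generic. There is $T_\ell\in\cH_\ell$ with $\theta(T_\ell)\neq0$ which annihilates $\HH^m(\partial\cS,D\tw n)$ for all $m$, $n$ and all $p\ne\ell$. It also annihilates the corresponding groups of the generic fiber.
\end{Theo}

\begin{proof}
The boundary is proper and is stratified by the $\cB_{P,K}$. By the localization sequences it suffices to treat each group $\HH^m_c(\cB_{P,K},D\tw n)$ and to multiply the resulting operators. Fix $P$ and consider the $P(\Q_\ell)$-equivariant restriction map
$$e:\varinjlim_{K'}\HH^m_c(\cB_{P,K'},D_{K'}\tw n)\longrightarrow\mathbb W .$$
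It is injective on $K_\ell$-invariants. Indeed, for $K'$ normal in $K$, the $K_\ell$-translates of $\cB^\circ_{K'}$ cover $\cB_{P,K'}$.

Let $v$ be $K_\ell$-invariant and $w=e(v)$. By Proposition \ref{polynomial}, the vectors $g^aw$ with $a\in\Z$ span a finite-dimensional space. This space is fixed pointwise by an open subgroup $U_0\subset U(\Q_\ell)$. Being stable under $g^{\pm1}$, it is also fixed by every $g^aU_0g^{-a}$. So $w$ is fixed by $U(\Q_\ell)$. It is fixed by $K_\ell\cap M$ as well.

Let $\cH_M$ be the spherical Hecke algebra of $M(\Q_\ell)$, and let $\mathsf S:\cH_\ell\to\cH_M$ be the unnormalized Satake map. It sends $\sum c_ip_iK_\ell$, with $p_i\in P(\Q_\ell)$, to $\sum c_i\bar p_i(K_\ell\cap M)$, where $\bar p_i$ is the image of $p_i$ in $M$. It makes $\cH_M$ a finite commutative $\cH_\ell$-algebra. We have
$$e(Tv)=\sum c_ip_iw=\mathsf S(T)w .$$
Since $g$ is central, $Q(g)$ is an element of $\cH_M$. So the ideal $I=\mathsf S^{-1}(Q(g)\cH_M)$ annihilates every $v$.

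It remains to see that $\theta(I)\ne0$. Otherwise $\theta$ is a character of $\cH_\ell/I$, and it extends to a character $\tilde\theta$ of the integral extension $\cH_M/Q(g)\cH_M$. Then $\tilde\theta(g)$ is a root of $Q$, hence a positive real number. But $\tilde\theta(g)$ is the product of a power of $\ell^{1/2}$ and of $\chi(g)$, for some $\chi$ in the orbit attached to $\theta$. This contradicts Lemma \ref{gamma}(3).
\end{proof}

\section{Integrality}\label{integrality}

\subsection{From the open model to the compactification}

Fix $n$ and write $V$, $D$ for $V\tw n$, $D\tw n$. Let $\iota:\HH^m_c(S,V)\to\HH^m(S,V)$ be the natural map.

\begin{Prop}\label{oneprime}
Let $T_\ell$ be as in Theorem \ref{annihilate} and $p\neq\ell$. If $x\in\HH^m(S,V)$ is $\cS$-integral, then $T_\ell x=\iota(z)$ for an $\cS$-integral class $z\in\HH^m_c(S,V)$.
\end{Prop}

\begin{proof}
Let $u:\cS^\reg\to\cS$ be the inclusion and $s$ its closed complement. Write $x=\alpha(y|_S)$ with $y\in\HH^m(\cS,C)$, as in Definition \ref{defint}. The motive $u^*V$ has weights both $\le0$ and $\ge0$. By Lemma \ref{extend}, $\alpha$ extends to a morphism $u^*C\to u^*V$. The image of $y$ is a class $\tilde x\in\HH^m(\cS^\reg,V)$ extending $x$.

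The operator $T_\ell$ is a linear combination of correspondences whose two legs are finite \'etale over $\cS$. They preserve $\cS^\reg$. Pull $C$ and $y$ back along one leg, push forward along the other, and take the direct sum. This gives $C'\in\DM_{\le0}(\cS)$, a class $y'\in\HH^m(\cS,C')$ and a morphism $\alpha':u^*C'\to u^*V$ with $\alpha'(u^*y')=T_\ell\tilde x$.

Define $C''$ by the distinguished triangle
$$u_!u^*C'\xrightarrow{(\mathrm{can},\,-u_!\alpha')}C'\oplus u_!u^*V\longrightarrow C''.$$
Then $u^*C''\cong u^*V$ and $s^*C''\cong s^*C'$. By localization $C''$ has weights $\le0$. The image $y''\in\HH^m(\cS,C'')$ of $y'$ restricts to $T_\ell\tilde x$ on $\cS^\reg$.

By Lemma \ref{tame}, $\cS^\reg\cup\partial\cS$ is an open neighborhood of $\partial\cS$ in $\cS^*$. So $i^*j_*C''\cong D$. Moreover, in the exact sequence
$$\HH^m_c(\cS,C'')\longrightarrow\HH^m(\cS,C'')\xrightarrow{\ \partial\ }\HH^m(\partial\cS,D),$$
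the map $\partial$ factors through $\HH^m(\cS^\reg,V)$. Thus $\partial y''=T_\ell\,\partial\tilde x=0$. Let $z$ be the generic fiber of a lift of $y''$ to $\HH_c^m(\cS,C'')$.
\end{proof}

Now let $\ell_1\neq\ell_2$ be good primes and $\cH=\cH_{\ell_1}\otimes\cH_{\ell_2}$. Let $\theta:\cH\to\CC$ be a character that is generic on both factors. Let $T_1$, $T_2$ be the operators of Theorem \ref{annihilate} for $\ell_1$, $\ell_2$, and put
$$T=T_1^2T_2^2.$$
Then $\theta(T)\neq0$, and $T$ depends only on $G$, $N$, $k$ and $\theta$.

\begin{Theo}\label{criterion}
There is an $\cH$-linear map $\Lambda:\HH^i(A^k,\Q(n))\to\HH^i_c(A^k,\Q(n))$ with $\iota\Lambda=T$ and with the following property. Suppose that all classes in $\cH x$ are $\cS$-integral for every prime $p$. Then $\Lambda(x)$ is $\Zp$-integral for every $p$. In particular, for every smooth projective compactification $\overline X$ of $A^k$, the class $Tx$ is the restriction of a class in $\HH^i(\overline X,\Q(n))_\Z$.
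\end{Theo}

\begin{proof}
Each $T_a$, $a=1,2$, annihilates the kernel and the cokernel of $\iota$, by Theorem \ref{annihilate}. So we may define $\tau_a(x)=T_az$, where $z$ is any class with $\iota(z)=T_ax$. The map $\tau_a$ is well-defined and $\cH$-linear, and $\iota\tau_a=T_a^2$, $\tau_a\iota=T_a^2$. Put
$$\Lambda(x)=\tau_1(T_2^2x)=\tau_1\iota\tau_2(x)=\tau_2(T_1^2x).$$

Let $p\neq\ell_1$. By Proposition \ref{oneprime}, the class $T_1T_2^2x$ has an $\cS$-integral lift $z$. Since $T_1$ acts by finite \'etale correspondences of $\cS$, the class $\Lambda(x)=T_1z$ is $\cS$-integral, hence $\Zp$-integral. For $p=\ell_1$ use the last expression for $\Lambda$ instead.

Extension by zero from $A^k$ to $\overline X$ is induced by a morphism of motives over $\Q$. So the image of $\Lambda(x)$ satisfies the hypothesis of Lemma \ref{scholl}.
\end{proof}

\subsection{Eisenstein classes}

Let $N'\geq3$ be divisible by two coprime integers $\ge3$. Let $\cY=\cY(N')$ be the modular curve over $\Zp$, with universal elliptic curve $\cE$. It is regular and finite over the $j$-line \cite{KM}. For $d\ge0$ let $\cE^{(d)}\cong\cE^d$ be the kernel of the sum map $\cE^{d+1}\to\cE$.

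We recall the Eisenstein symbol of weight $d\ge1$ \cite{Be2,De}, following \cite[Section 3]{BC}. Let $\cW\subset\cE^{(d)}$ be the open subscheme on which none of the coordinates $y_0,\dots,y_d$ lies in $\cE[N']$. Let $\epsilon$ be the idempotent attached to the sign character of the group generated by $\mathfrak S_{d+1}$ and the $N'$-torsion translations. Fix $a>1$ with $a\equiv1$ modulo $N'$. Let $\operatorname{tr}_a$ be restriction to $[a]^{-1}\cW\subset\cW$ followed by $[a]_*$. Given divisors $\beta_0,\dots,\beta_d$ of degree zero supported on the $N'$-torsion sections, choose $f_\nu\in\mathcal O(E\setminus E[N'])^\times\otimes\Q$ with divisor $\beta_\nu$, and put
$$\sigma=\epsilon\{f_0(y_0),\dots,f_d(y_d)\}\in\epsilon\HH^{d+1}(W,\Q(d+1)).$$
By \cite[Theorem 8.16]{De}, restriction identifies $\epsilon\HH^{d+1}(E^{(d)},\Q(d+1))$ with a certain quotient of this group, on which $\operatorname{tr}_a$ acts by $a^d$. The Eisenstein symbol is the class corresponding to $\sigma$. It depends only on the divisors.

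\begin{Lemm}\label{symbol}
Every Eisenstein symbol of weight $d\ge1$ extends to $\cE^{(d)}$.
\end{Lemm}

\begin{proof}
We check that Beilinson's construction works over $\cY$, even if $p\mid N'$.

Each $\beta=\beta_\nu$ is a combination of sections of $\cE$. By Abel's theorem, $\mathcal O(N'\beta)$ is the pullback of a line bundle $\mathcal L$ on $\cY$. Since $[a]_*\beta=\beta$, taking norms along $[a]$ gives $\mathcal L\cong\mathcal L^{a^2}$. So a multiple of $\beta$ is principal on $\cE$. We may thus choose the $f_\nu$ invertible on $\cE\setminus\cE[N']$. Then $\sigma$ is defined on $\cW$.

Its residue lies in the sign part of the Borel--Moore motivic homology of $\cD=\cE^{(d)}\setminus\cW$, and $\operatorname{tr}_a$ corresponds to $[a]_*$ there. For a nonempty subset $J\subset\{0,\dots,d\}$ let $\cD_J$ be the closed subscheme on which $y_\nu\in\cE[N']$ for all $\nu\in J$. The Mayer--Vietoris spectral sequence computes the homology of $\cD$ from that of the $\cD_J$. Its sign part involves only classes on $\cD_J$ that are alternating under permutations of the complement of $J$.

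If $|J|\ge d$, then $[a]$ is the identity on $\cD_J$. If $|J|=d-b$ with $0<b<d$, translating one coordinate by a torsion section gives
$$\cD_J\cong\cE[N']^J\times_\cY\cE^{(b)}.$$
This commutes with $[a]$, and with $\mathfrak S_{b+1}$ up to torsion translations. The motive of $\cE^{(b)}$ is $\bigoplus_j\Sym^j(M_1(\cE)\otimes\mathrm{St})$, where $\mathrm{St}$ is the standard representation of $\mathfrak S_{b+1}$. Since $\Sym^3M_1(\cE)=0$, Cauchy's formula shows that every representation occurring in the $j$-th summand is contained in some $\bigwedge^c\mathrm{St}\otimes\bigwedge^{j-c}\mathrm{St}$. This contains the sign character only if $j=b$. So $[a]_*$ acts on the sign part by $a^b$.

Consequently a power $\Pi$ of $\prod_{0\le b<d}(\operatorname{tr}_a-a^b)/(a^d-a^b)$ annihilates the residue of $\sigma$. So $\Pi\sigma$ extends to a class in $\epsilon\HH^{d+1}(\cE^{(d)},\Q(d+1))$. Its generic fiber is the Eisenstein symbol, because $\Pi$ acts as the identity on the quotient above.
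\end{proof}

By an Eisenstein symbol of weight $0$ we mean a modular unit that is a unit on $\cY(N')$ for every $p$. Examples are the Siegel units $g_t$ with $t$ not of prime power order, and all quotients $g_{ct}/g_t$ with $c\in(\Z/N')^\times$ \cite[Chapter 2, \S2]{KL}.

\begin{Defi}\label{eis}
Consider the following data:
\begin{itemize}
\item a finite morphism $b:Z\to S$ with $Z$ smooth;
\item finitely many elliptic curves $E_\nu$ over $Z$ with full level structures, each of which is an isogeny factor of $b^*A$ at the geometric generic points of $Z$;
\item for each $\nu$, the pullback $e_\nu$ to $E_\nu^{(d_\nu)}$ of an Eisenstein symbol of weight $d_\nu\ge0$;
\item a morphism $\psi:b_*L\to V$ in $\DM(S)$, where $L=\bigotimes_\nu h(E_\nu^{(d_\nu)}/Z)\tw{d_\nu+1}$.
\end{itemize}
The product of the $e_\nu$ lies in $\HH^m(Z,L)=\HH^m(S,b_*L)$, with $m=-\sum(d_\nu+1)$. An \emph{Eisenstein class} is a linear combination of the images of such products under the maps $\psi$.
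\end{Defi}

Relative pullbacks, projectors, branching maps and Gysin maps all compose to morphisms $\psi$. So this definition contains the push-forward constructions mentioned in the introduction, subject to our convention in weight zero. In them $Z$ is a modular curve or a product of two.

\begin{Theo}\label{main}
Let $G$ be one of the groups (a)--(d), let $k\ge0$, and let $\theta$ be a Hecke eigensystem which is generic at two good primes. There is a Hecke operator $T$, with rational coefficients and $\theta(T)\ne0$, with the following property. For every Eisenstein class $x\in\HH^i(A^k,\Q(n))$ and every smooth projective compactification $\overline X$ of $A^k$, the class $Tx$ is the restriction of a class in $\HH^i(\overline X,\Q(n))_\Z$.
\end{Theo}

\begin{proof}
Hecke translates of Eisenstein classes are Eisenstein classes: pull the data back along one leg of the correspondence and compose $b$ with the other. By Theorem \ref{criterion} it is therefore enough to show that Eisenstein classes are $\cS$-integral for every $p$.

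Let $\cZ$ be the normalization of $\cS$ in $Z$. It is finite over $\cS$. The abelian scheme $b^*A$ extends to $\cZ$, so each $E_\nu$ has potentially good reduction at every point of codimension one. Its $j$-invariant is thus regular on the normal scheme $\cZ$. Since $\cY(N')$ is finite over the $j$-line, the classifying map of $E_\nu$ extends to $\cZ\to\cY(N')$.

So $L$ extends to a motive $\mathcal L$ on $\cZ$. It is a twist $\tw{\cdot}$ of the motive of a proper $\cZ$-scheme, and has weights $\le0$. By Lemma \ref{symbol}, the product of the $e_\nu$ extends to $\HH^m(\cZ,\mathcal L)$. Now take $C=b_*\mathcal L$ and $\alpha=\psi$ in Definition \ref{defint}.
\end{proof}

\begin{Rema}\label{variants}
The theorem holds at every neat level. Pull $x$ back to a principal level, apply $\Lambda$, and take the trace divided by the degree. In case (a) it also holds for $E_1^k\times E_2^l$, where $A=E_1\times E_2$. Pull back to $A^{\max(k,l)}$, apply $\Lambda$, and restrict along the zero section of the extra factors. In both cases the last step is induced by a morphism of motives with compact supports over $\Q$, so Lemma \ref{scholl} applies.
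\end{Rema}

\begin{Coro}\label{regulator}
Suppose that $\theta$ takes values in a number field $\mathbb L$. Let $r$ be a $\Q$-linear map from $\HH^i(A^k,\Q(n))$ to an $\mathbb L$-vector space with $r(T'x)=\theta(T')r(x)$ for all $T'\in\cH$, such as the $\theta$-component of a regulator. Then the $\mathbb L$-span of the values of $r$ on Eisenstein classes is spanned by values of $r$ on restrictions of classes in $\HH^i(\overline X,\Q(n))_\Z$.
\end{Coro}

\begin{proof}
We have $r(Tx)=\theta(T)r(x)$ and $\theta(T)\in\mathbb L^\times$.
\end{proof}

We conclude with the case considered in \cite{BC}. Let $f$ and $g$ be newforms of weights $k+2,\,l+2\ge2$, with joint coefficient field $\mathbb L$. Assume that the product of their characters is nontrivial. Let $0\le j\le\min(k,l)$, and assume that the factor $R_{f,g,N}(j+1)$ of \cite[Section 5]{BC} is nonzero. Brunault and Chida prove the weak form of Beilinson's conjecture for $L(f\otimes g,k+l+2-j)$ \cite[Theorem 0.1]{BC}. That is, they find a class in
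$$\HH^{k+l+3}(\overline X,\Q(k+l+2-j))\otimes\mathbb L,$$
with $\overline X$ a product of two Kuga--Sato varieties, whose regulator on the motive of $f\otimes g$ gives this $L$-value up to $\mathbb L^\times$.

\begin{Coro}\label{rankin}
Under the same assumptions, such a class exists in the integral subspace $\HH^{k+l+3}(\overline X,\Q(k+l+2-j))_\Z\otimes\mathbb L$.
\end{Coro}

\begin{proof}
The regulator in \cite{BC} is computed on the open variety $E^k\times E^l$, by pairing a class $\Xi^{k,l,j}(\beta)$ with a Hecke eigenform $\Omega_{f,g}$. This class is the push-forward of an Eisenstein symbol of weight $k+l-2j$ along the diagonal. The diagonal lies in the open and closed part of $Y(N)\times Y(N)$ on which the two Weil pairings agree, and this part is the Shimura variety of case (a).

If $k+l-2j>0$, then $\Xi^{k,l,j}(\beta)$ is an Eisenstein class. If $k+l-2j=0$, the center $(\Z/N)^\times$ acts on $\Omega_{f,g}$ by a nontrivial character. Without changing the pairing we may then replace $\beta$ by its component for a nontrivial character of the center. The modular unit becomes a combination of quotients $g_{ct}/g_t$, and we again have an Eisenstein class.

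The eigensystem is generic at infinitely many good primes by Lemma \ref{chebotarev}. Now apply Remark \ref{variants} and Corollary \ref{regulator}.
\end{proof}

\end{document}
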